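\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TS}{\textsc{TimSort}\xspace}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\opt}{\mathbf{opt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Exact Worst-Case Merge Cost of TimSort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The merge cost of \TS on an array of length $n$ with run-length entropy $\Ent$ is known to be at most $\frac32 n\Ent+\bigO(n)$. The linear term has been left unspecified, and the bound covers only the version of the algorithm that was repaired in 2015. We prove that both the original and the repaired versions have merge cost at most $\frac32 n\Ent+2n$, and that this bound is asymptotically attained for every value of $\Ent$. We also prove that both versions cost at most twice as much as the best merge order for the same array, and that this factor is optimal. Finally, on arrays with $\rho\ge2$ runs, the repaired version has merge cost at most $n(\frac32\log_2\rho-\frac13)$, which is sharp whenever $\rho\ge4$ is a power of two.
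\end{abstract}

\section{Introduction}

\TS was written by Peters for Python in 2002~\cite{Peters}, and later entered the standard libraries of Java and other languages. Like Knuth's natural merge sort~\cite{Knuth}, it cuts its input into monotonic \emph{runs} and merges adjacent runs until only one is left. The order of the merges is decided on the fly, from the lengths of the few runs at the top of a stack. The quality of this order is measured by the \emph{merge cost}, in which merging two runs of lengths $a$ and $b$ costs $a+b$. On an array of length $n$ whose runs have lengths $\ell_1,\ldots,\ell_\rho$, no merge order costs less than $n\Ent$, where
\[
\Ent=\sum_{i=1}^{\rho}\frac{\ell_i}{n}\log\frac{n}{\ell_i}.
\]
All logarithms in this paper are in base $2$.

The first proof that \TS runs in time $\bigO(n\log n)$ is due to Auger, Nicaud and Pivoteau~\cite{ANP}. Buss and Knop~\cite{BK} built arrays on which its merge cost is $(\frac32-o(1))n\log n$, and conjectured that it never exceeds $(\frac32+o(1))n\log\rho$. Auger, Jug\'e, Nicaud and Pivoteau~\cite{AJNP} settled this conjecture by proving the bound $\frac32n\Ent+\bigO(n)$, which is, to our knowledge, still the best one available. Several competitors of \TS now have fully explicit guarantees: $n(\Ent+2)$ for \textsc{PowerSort}~\cite{MW}, $n(\Ent+2.48)$ for adaptive \textsc{ShiversSort}~\cite{Juge}, and $n(\Ent+3)$ for top-down merge sort with a check for sortedness~\cite{Wild}. For \TS, the proof of~\cite{AJNP} charges more than $16n$ to one class of merges alone, so that its linear term exceeds its leading term on arrays with up to a thousand runs.

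Moreover, there are two versions of \TS. De Gouw et al.~\cite{dG} discovered that the \emph{original} one does not maintain its intended stack invariant, and proposed a \emph{repaired} one. The bound $\frac32n\Ent+\bigO(n)$ concerns the repaired version. The original one, which Java kept for several more years, is known to run in time $\bigO(n+n\Ent)$~\cite{AJNP,Juge}, but we know of no earlier determination of its leading constant.

We first prove, in Section~\ref{sec:entropy}, that both versions have merge cost at most $\frac32n\Ent+2n$, and that no smaller function of $\Ent$ can replace $\frac32\Ent+2$. We use the potential function of~\cite{AJNP}. The difference lies in the accounting: we split each iteration of the main loop into \emph{rounds}, and show that the whole iteration overspends by at most the length of the run that it pushes.

We then compare \TS, in Section~\ref{sec:opt}, with the best merge order for the same array, a benchmark studied by Jug\'e~\cite{Juge} for other stack-based algorithms. We prove that the worst-case ratio is exactly $2$ for both versions. It is thus larger than the constant $\frac32$ suggests.

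Our last contribution, in Section~\ref{sec:rho}, returns to the parameter $\rho$ of the Buss--Knop conjecture. For the repaired version, we obtain the bound $n(\frac32\log\rho-\frac13)$, whose two constants are optimal. For the original version, we only obtain $n(\frac32\log\rho+1)$.

\section{TimSort core algorithm}\label{sec:core}

We identify runs with their lengths, and an array with the sequence $L=(\ell_1,\ldots,\ell_\rho)$. Concatenation is denoted by a dot, and $x^+$ stands for $\max\{x,0\}$. We use the presentation of \TS and the case numbers of~\cite{AJNP}. The current stack is $(r_1,\ldots,r_h)$, from top to bottom.

\begin{center}
\fbox{\begin{tabular}{l@{\qquad}l}
\textbf{for} $i=1,\ldots,\rho$ & main loop\\
\quad push $\ell_i$ & \#1\\
\quad \textbf{repeat}\\
\qquad \textbf{if} $h\ge3$ and $r_1>r_3$: merge $r_2$ and $r_3$ & \#2\\
\qquad \textbf{else if} $h\ge2$ and $r_1\ge r_2$: merge $r_1$ and $r_2$ & \#3\\
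\qquad \textbf{else if} $h\ge3$ and $r_1+r_2\ge r_3$: merge $r_1$ and $r_2$ & \#4\\
\qquad \textbf{else if} $h\ge4$ and $r_2+r_3\ge r_4$: merge $r_1$ and $r_2$ & \#5 (repaired version only)\\
\qquad \textbf{else} break\\
\textbf{while} $h\ge2$: merge $r_1$ and $r_2$ & final loop
\end{tabular}}
\end{center}

We denote the merge cost by $\cost(L)$. Unless stated otherwise, every statement holds for both versions. The stack left by an iteration of the main loop is called \emph{stable}. We write it $(q_1,\ldots,q_h)$, and we set $s_i=q_1+\cdots+q_i$, with $s_0=0$.

\begin{lemma}\label{lem:stable}
In a stable stack, $q_1<q_2<\cdots<q_h$, and $q_1$ contains the last pushed run. If $h\ge3$, then $q_1+q_2<q_3$. In the repaired version, $q_i+q_{i+1}<q_{i+2}$ for all $i\le h-2$.
\end{lemma}

\begin{proof}
Throughout an iteration, the last pushed run is part of the top run, and the runs in positions $3,4,\ldots$ are untouched runs from the bottom of the previous stable stack. When the iteration ends, the tests \#3 and \#4 fail, and so does \#5 if it is present. The lemma follows by induction.
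\end{proof}

Consider the iteration in which a run $r$ is pushed onto a non-empty stable stack $(q_1,\ldots,q_h)$. We split it into \emph{rounds}. A round starts with a stack $(t,q_j,\ldots,q_h)$, and in the first round $t=r$ and $j=1$. Let $m\ge j$ be the largest index such that $m=j$ or $q_m<t$. Case \#2 is triggered $m-j$ times, and merges the \emph{block} $q_j,\ldots,q_m$, from top to bottom, into one run of length $y=q_j+\cdots+q_m$. Then either the iteration stops, or the runs $t$ and $y$ are merged. We call this last merge the \emph{join} of the round. If it takes place and $m<h$, the next round starts with the stack $(t+y,q_{m+1},\ldots,q_h)$. Rounds other than the first are called \emph{later} rounds.

\begin{lemma}\label{lem:round}
Every round has the following properties.
\begin{enumerate}
\item[(a)] If $m<h$, then $t\le q_{m+1}$. If $t\ge y$, the join takes place.
\item[(b)] If $m=j$, $t<q_j$ and the join takes place, then $j<h$ and $t+q_j\ge q_{j+1}$.
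\item[(c)] In a later round, $t\le q_j+s_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the choice of $m$ and from case \#3. In (b), the join is not due to \#3, and Lemma~\ref{lem:stable} rules out \#5, so it is due to \#4. For (c), write $t=t'+y'$, where $t'$ and $y'$ belong to the preceding round. Then $t'\le q_j$ by (a), and $y'\le s_{j-1}$.
\end{proof}

We will also use the following \emph{isolation property}, already used in~\cite{BK}. Suppose that the stack consists of one run, which is longer than the total length of a sequence $P$. While the runs of $P$ are pushed, every test that involves the bottom run fails, so $P$ is processed as it would be on an empty stack.

\begin{remark}
Library implementations also give priority to case \#2 in the final loop. That loop then proceeds by rounds, each with a join. Compared with merging $t,q_j,\ldots,q_m$ from top to bottom, a round changes the cost by $\sum_{i=j+1}^m(q_i-t)\le0$. Our upper bounds therefore hold for this variant. So do our lower bounds, in which the final loop starts with two runs. If short runs are first extended by insertion sort, the $\ell_i$ should be read as the extended lengths.
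\end{remark}

\section{TimSort's merge cost is at most \texorpdfstring{$\frac32n\Ent+2n$}{3nH/2+2n}}\label{sec:entropy}

\begin{theorem}\label{thm:main}
For both versions of \TS and every array, $\cost(L)\le\frac32n\Ent+2n$. Furthermore, for every real $\eta\ge0$, there is a sequence of arrays along which $\Ent\to\eta$ and $\cost(L)/n\to\frac32\eta+2$.
\end{theorem}

We begin with the second statement. All our lower bounds come from the recursive construction of Buss and Knop~\cite{BK}, in which we vary the shape of the recursion and its base case.

Call a sequence \emph{closed} if the main loop turns it into a single run. For large $N$, the three \emph{patterns}
\[
\pi_1(N)=(N),\qquad \pi_2(N)=(2,N-2),\qquad \pi_3(N)=(N-2x,x,x)\ \text{ with } x=\lfloor (N-1)/3\rfloor
\]
are closed. They cost $\gamma N+\bigO(1)$, where $\gamma=0$, $1$ and $\frac53$ respectively. Fix a pattern $\pi$ and a binary tree $T$. We set $Q_T(N)=\pi(N)$ if $T$ is a leaf, and
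\[
Q_T(N)=Q_{T_1}(k)\cdot Q_{T_2}(N-k-2)\cdot(2),\qquad k=\lfloor N/2\rfloor,
\]
if $T$ has subtrees $T_1$ and $T_2$. For large $N$, all these lengths are at least $2$, so they are the run lengths of some array. Give weight $2^{-d}$ to each node of depth $d$, and let $D(T)$ be the total weight of the internal nodes, which is also the weighted average depth of the leaves.

\begin{lemma}\label{lem:gadget}
For fixed $T$ and $\pi$ and large $N$, the sequence $Q_T(N)$ is closed and its merge cost is $(\frac32D(T)+\gamma)N+\bigO(1)$.
\end{lemma}

\begin{proof}
Since $N-k-2<k$, induction and the isolation property show that the first two factors produce the stack $(N-k-2,k)$. Since $N-k\ge k$, pushing the last run triggers two merges, of costs $N-k$ and $N$. Hence an internal node of depth $d$ contributes $\frac32 2^{-d}N+\bigO(1)$, and a leaf of depth $d$ contributes $\gamma2^{-d}N+\bigO(1)$.
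\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
For $\eta=0$, take $L=(2,n-4,2)$. For $\eta>0$, let $T$ be the complete tree of depth $d>2\eta$, let $\delta=\eta/d$ and $N=\lfloor\delta n\rfloor$, and use the pattern $\pi_1$. The sequence $L=(2,n-N-2)\cdot Q_T(N)$ costs $(n-N)+\frac32dN+n+\bigO(1)$. As $n\to\infty$,
\[
\cost(L)/n\to\tfrac32\eta+2-\delta
\quad\text{and}\quad
\Ent\to\eta-\delta\log\delta-(1-\delta)\log(1-\delta).
\]
It remains to let $d\to\infty$.
\end{proof}

We prove the upper bound in the following stronger form, which Sections~\ref{sec:opt} and~\ref{sec:rho} will need.

\begin{proposition}\label{pro:U}
We have $\cost(L)\le U(L)$, where
\[
U(L)=\tfrac32n\Ent+\sum_{i=2}^{\rho}(\ell_i-2\ell_{i-1})^+ +(n-2\ell_\rho)^+ .
\]
\end{proposition}

Our first step is a growth property of stable stacks. From now on, $\alpha=\frac{14}3$ and $\beta=\frac{1+\alpha}2=\frac{17}6$.

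\begin{proposition}\label{pro:growth}
In a stable stack, $s_{i-1}\le\max\{\beta q_i,\alpha q_{i-1}\}$ for $2\le i\le h$. In particular, $s_{i-1}\le\alpha q_i$ and $s_i\le(1+\alpha)q_i$ for all $i\le h$.
\end{proposition}

This is a form of the ``expansion function'' estimate of~\cite{AJNP}, where the constant is $2+\sqrt7<\alpha$. Appendix~\ref{app} gives a short complete proof along the same lines.

Our second step is to compare each merge with the entropy it accounts for. Let
\[
\Delta(a,b)=(a+b)\log(a+b)-a\log a-b\log b
\quad\text{and}\quad
e(a,b)=a+b-\tfrac32\Delta(a,b).
\]
We call $e(a,b)$ the \emph{excess} of a merge of $a$ and $b$. The terms $\Delta(a,b)$ of all merges telescope to $n\Ent$, so the total excess is $\cost(L)-\frac32n\Ent$.

\begin{lemma}\label{lem:e}
Let $0<a\le b$. Then
\begin{align}
e(a,b)&\le b-2a,\label{eq:e1}\\
e(a,b)&\le\tfrac47\max\{-a,\,b-\alpha a\}\qquad\text{if } b\le(1+\alpha)a.\label{eq:e2}
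\end{align}
\end{lemma}

\begin{proof}
The function $e$ is symmetric and homogeneous of degree one. The function $f(x)=e(x,1)$ is convex, since $f''(x)=3/(2x(x+1)\ln2)$. The values $f(0)=1$ and $f(1)=-1$ give~\eqref{eq:e1}. The values $f(1)=-1$, $f(\alpha-1)=-0.5805\ldots<-\frac47$ and $f(\alpha+1)=0.5682\ldots<\frac47$ give~\eqref{eq:e2}.
\end{proof}

We call a merge \emph{balanced} if neither length exceeds $\alpha$ times the other. By~\eqref{eq:e2}, balanced merges have non-positive excess. Merging $a_1,\ldots,a_p$ \emph{as a chain} means merging $a_i$ with $a_1+\cdots+a_{i-1}$, for $i=2,\ldots,p$. Such a merge is \emph{steep} if $a_i>\alpha(a_1+\cdots+a_{i-1})$.

\begin{lemma}\label{lem:steep}
If $a_1\le\cdots\le a_p$, any set of steep merges of the chain has total excess at most $(a_p-2a_1)^+$.
\end{lemma}

\begin{proof}
Let $i_1<\cdots<i_k$ be their indices, with $k\ge1$. By~\eqref{eq:e1}, the first one has excess at most $a_{i_1}-2a_1$, and the $u$-th one, for $u\ge2$, has excess at most $a_{i_u}-a_{i_{u-1}}$. The sum telescopes.
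\end{proof}

The third step is the heart of the proof.

\begin{lemma}\label{lem:iteration}
The iteration that pushes $r$ onto a stable stack $(q_1,\ldots,q_h)$ has total excess at most $(r-2q_1)^+$.
\end{lemma}

\begin{proof}
In a round, write $\sigma_i=q_j+\cdots+q_i$. The merges of the block involve $\sigma_{i-1}$ and $q_i$, for $j<i\le m$, and $\sigma_{i-1}\le\alpha q_i$ by Proposition~\ref{pro:growth}. In a later round, Lemma~\ref{lem:round}(c) gives $t\le(1+\alpha)q_j\le2\alpha q_j$. In such a round, we thus have $q_i<t\le\alpha\sigma_{i-1}$ for $j+2\le i\le m$, and $t\le\alpha y$ if $m>j$. Consequently, every unbalanced merge is of one of four types:
\begin{enumerate}
\item[(A)] a steep merge of the chain $q_1,\ldots,q_m,r$, in the first round;
\item[(B)] a join with $m=j$ and $q_j>\alpha t$;
\item[(C)] a join with $m>j$ and $y>\alpha t$;
\item[(D)] the first merge of a later round, between $q_j$ and a run $z$ such that $\alpha q_j<z\le t$.
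\end{enumerate}
If type (A) occurs, then $r>q_m$, and Lemma~\ref{lem:steep} bounds the total excess of these merges by $(r-2q_1)^+$. We pay for each of the other unbalanced merges with balanced merges, none of which is used twice.

\emph{Type (B).} By Lemma~\ref{lem:round}(b), the next round starts with a top run $t+q_j\ge q_{j+1}$. It therefore has a first merge, between $q_{j+1}$ and a run $z$ such that $q_{j+1}\le z\le t+q_j<2q_{j+1}$. This merge is balanced and, by~\eqref{eq:e1},
\[
e(t,q_j)+e(q_{j+1},z)\le(q_j-2t)+(t+q_j-2q_{j+1})<0 .
\]
A similar pairing is used in~\cite{AJNP}.

\emph{Types (C) and (D).} We charge a merge of type (C) to its own round, and a merge of type (D) to the preceding round. Let $t,j,m,y$ be the parameters of the round that is charged.

For type (C), we have $t>q_m$ and $\alpha t<y\le(1+\alpha)q_m$. By~\eqref{eq:e2}, the excess is at most $\frac47(y-\alpha t)\le\frac47q_m$.

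For type (D), the merge involves $q_{m+1}$ and a run $z$ such that $\alpha q_{m+1}<z\le t+y\le q_{m+1}+y$. Hence $s_m\ge y>(\alpha-1)q_{m+1}>\beta q_{m+1}$, and Proposition~\ref{pro:growth} forces $y\le\alpha q_m$. By~\eqref{eq:e2}, the excess is at most
\[
\tfrac47(z-\alpha q_{m+1})\le\tfrac47\bigl(\alpha q_m-(\alpha-1)q_{m+1}\bigr)\le\tfrac47q_m .
\]
Here $m>j$, so $y\le\alpha q_m<\alpha t$ and the join of the charged round is not of type (C).

Each round is therefore charged at most once, for at most $\frac47q_m$, and only if $y>(\alpha-1)q_m>3q_m$. Its block then has at least four runs, so the last two merges of the block are not the first merge of the round. In particular, they have not been used for type (B). Set $u=q_{m-1}$, $v=q_m$ and $x=\sigma_{m-1}>(\alpha-2)v$. These two merges involve $x-u$ and $u$, then $x$ and $v$. They are balanced, because $u\le x-u\le\alpha u$ and $v\le x\le\alpha v$. We claim that their total excess is at most $-\frac47v$, which pays for the charge.

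If $x\le(\alpha-1)v$, then $e(v,x)\le-\frac47v$ by~\eqref{eq:e2}, and the claim follows. Otherwise $s_{m-1}\ge x>\beta v$, and Proposition~\ref{pro:growth} forces $x\le\alpha u$. Then~\eqref{eq:e2} gives
\[
e(u,x-u)+e(v,x)\le-\tfrac47u+\tfrac47(x-\alpha v)\le-\tfrac47u+\tfrac47\alpha(u-v)\le-\tfrac47v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:U} and Theorem~\ref{thm:main}]
The first iteration performs no merge. For $i\ge2$, the $i$-th iteration has excess at most $(\ell_i-2\ell_{i-1})^+$, by Lemmas~\ref{lem:stable} and~\ref{lem:iteration}. The final loop merges a stable stack as a chain. By Proposition~\ref{pro:growth}, each of its merges is balanced or steep, so its excess is at most $(q_h-2q_1)^+\le(n-2\ell_\rho)^+$. This proves that $\cost(L)\le U(L)$, and clearly $U(L)\le\frac32n\Ent+2n$.
\end{proof}

\section{Comparison with the optimal merge order}\label{sec:opt}

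A \emph{merge tree} of $L$ is a binary tree whose leaves are $\ell_1,\ldots,\ell_\rho$, in this order. Its cost $\cost(T)$ is the sum of the lengths $\ell_i$ weighted by their depths. Let $\opt(L)$ be the least such cost. Since $\opt(L)\ge n\Ent$, Theorem~\ref{thm:main} yields $\cost(L)\le\frac32\opt(L)+2n$. One might suspect that the term $2n$ only reflects the gap between $n\Ent$ and $\opt(L)$. This is not the case.

\begin{theorem}\label{thm:opt}
For both versions of \TS and every array,
\[
\cost(L)\le2\,\opt(L)\qquad\text{and}\qquad\cost(L)\le\tfrac32\opt(L)+2n .
\]
In neither inequality can $2$ be replaced by a smaller constant.
\end{theorem}

\begin{proof}[Proof of optimality]
We take $L=Q_T(N)\cdot(2)$ and let $N\to\infty$. The last run adds $N+2$ to the cost given by Lemma~\ref{lem:gadget}.

First, use the pattern $\pi_1$ and the tree whose leaves have depths $1,2,\ldots,d-1,d,d$, from left to right. Then $D(T)=2-2^{1-d}$ and $\cost(L)=(\frac32D(T)+1)N+\bigO(1)$. All runs of length $2$ lie at the end of $L$. Merge them together, merge the result with the last long run, and then follow $T$. This shows that $\opt(L)\le(D(T)+2^{-d})N+\bigO(1)$. The resulting lower bound on $\cost(L)/\opt(L)$ tends to $2$ as $d$ grows.

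Second, use the pattern $\pi_2$. Let $T^0$ be a single \emph{marked} leaf, and let $T^{k+1}=((T^k,\bullet),(T^k,T^k))$, where $\bullet$ is an unmarked leaf. In $T=T^k$, the marked leaves have total weight $(3/4)^k$, the first and last leaves are marked, and no two consecutive leaves are unmarked. Each maximal group of runs of length $2$ is therefore adjacent to the long run of a marked leaf. Merge it into that run, and then follow $T$. Each marked leaf receives at most two groups, so $\opt(L)\le(D(T)+2(3/4)^k)N+\bigO(1)$. On the other hand, $\cost(L)=(\frac32D(T)+2)N+\bigO(1)$. Hence $\cost(L)-\frac32\opt(L)\ge(2-3(3/4)^k)N-\bigO(1)$.
\end{proof}

It remains to prove that $\cost(L)\le2\,\opt(L)$. Proposition~\ref{pro:U} suffices unless the first run is very long, and in that case we shall remove this run. We use the following consequence of the concavity of the logarithm: for all positive $a,b,u,v$,
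\begin{equation}\label{eq:logsum}
a\log u+b\log v+\Delta(a,b)\le(a+b)\log(u+v).
\end{equation}

\begin{lemma}\label{lem:kraft}
Let $T$ be a merge tree of $L$. Then $U(L)\le2\,\cost(T)$, except possibly if the first leaf is a child of the root, $\ell_1>2n/5$ and $2\ell_1+\ell_2>n$.
\end{lemma}

\begin{proof}
For $x,y\in\{0,1\}$, set
\[
V_{xy}(T)=\tfrac32n\Ent+x\ell_1+\sum_{i=2}^\rho(\ell_i-2\ell_{i-1})^+-2y\ell_\rho-2\,\cost(T),
\qquad W_{xy}(T)=2^{2V_{xy}(T)/(3n)} .
\]
Then $U(L)-2\,\cost(T)=\max\{V_{00}(T),V_{01}(T)+n\}$. For a leaf, $W_{xy}=2^{2(x-2y)/3}$. If $T$ has subtrees $T_1$ and $T_2$, of total lengths $n_1$ and $n_2$, then
\begin{equation}\label{eq:V}
V_{xy}(T)=\max_{z\in\{0,1\}}\bigl(V_{xz}(T_1)+V_{zy}(T_2)\bigr)+\tfrac32\Delta(n_1,n_2)-2n .
\end{equation}
By~\eqref{eq:logsum}, and since $2^{-4/3}<0.397$, it follows that
\[
W_{xy}(T)\le0.397\,\max_{z}\bigl(W_{xz}(T_1)+W_{zy}(T_2)\bigr).
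\]
By induction, every tree satisfies
\[
W_{00}\le1,\qquad W_{01}\le\tfrac23,\qquad W_{10}\le1.6,\qquad W_{11}\le0.9,
\]
and $W_{00}\le0.9$ if it is not a leaf. Indeed, leaves satisfy the four bounds. For other trees, the maximum over $z$ is at most $\frac23+1.6$ for $W_{00}$ and $W_{11}$, at most $\frac53$ for $W_{01}$, and at most $2.6$ for $W_{10}$.

In particular $V_{00}(T)\le0$. It remains to prove that $V_{01}(T)\le-n$, that is, $W_{01}(T)\le2^{-2/3}=0.6299\ldots$ This is true if $T$ is a leaf. It is also true if $T_1$ is not a leaf, because then $W_{01}(T)\le0.397\,(0.9+\frac23)<0.622$.

Suppose now that $T_1$ is a leaf. If the maximum in~\eqref{eq:V} is reached at $z=1$, then $W_{01}(T)\le0.397\,(0.397+0.9)<0.52$. Otherwise, since $V_{00}(T_1)=0$ and $\Delta(n_1,n_2)\le n$, we have $V_{01}(T)\le V_{01}(T_2)-n/2$. It is then enough to show that $V_{01}(T_2)\le-n/2$.
\begin{itemize}
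\item If $\ell_1\le2n/5$, then $V_{01}(T_2)\le\frac32\cdot\frac{3n}5\log\frac23<-n/2$. At this point, we know that $V_{01}(T)\le-n$ for \emph{every} tree whose first leaf holds at most $2/5$ of the total length.
\item If $\ell_1>2n/5$ and $2\ell_1+\ell_2\le n$, then $n_2\ge n/2$ and $\ell_2\le n-2\ell_1\le2n_2/5$. The previous item applies to $T_2$, and gives $V_{01}(T_2)\le-n_2\le-n/2$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that $\rho\ge2$, $\ell_1>2n/5$ and $2\ell_1+\ell_2>n$. Then $L=(\ell_1)\cdot P\cdot P'$, where $P'$ may be empty, and $\cost(L)\le\cost(P)+\cost(P')+2n$.
\end{lemma}

\begin{proof}
Compare the executions on $L$ and on $L'=(\ell_2,\ldots,\ell_\rho)$. Their stacks differ only by the bottom run $\ell_1$, until a case whose test involves this run is triggered. If this never happens, then $\cost(L)=\cost(L')+n$, and we take $P=L'$.

Otherwise, let $P$ be the part of $L'$ pushed so far, and let $p$ be its total length. Case \#2 never involves the run $\ell_1$, because this would require $r_1>\ell_1$ and $r_2\ge\ell_2$, and thus $n>2\ell_1+\ell_2$. The case that is triggered is therefore \#3, \#4 or \#5, with respectively one, two or three runs above $\ell_1$, and $p\ge\ell_1$. All tests that do not involve $\ell_1$ have failed, so the execution on $P$ alone has just completed its main loop.

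Since $p\ge\ell_1$, \TS now merges the runs above $\ell_1$ from top to bottom, exactly as the final loop on $P$ would, and then merges the result with $\ell_1$. The cost so far is $\cost(P)+\ell_1+p\le\cost(P)+n$. The stack now consists of one run, of length $\ell_1+p>4n/5$. By the isolation property, the remaining runs $P'$, if any, cost $\cost(P')$ plus one last merge of cost $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:opt}]
We proceed by induction on $\rho$. Let $T$ be an optimal merge tree of $L$. Outside the exceptional case of Lemma~\ref{lem:kraft}, we have $\cost(L)\le U(L)\le2\,\opt(L)$. In the exceptional case, take $P$ and $P'$ from Lemma~\ref{lem:peel}. The first leaf is a child of the root, and deleting leaves from a tree increases no depth. Hence
\[
\opt(L)=n+\opt(P\cdot P')\ge n+\opt(P)+\opt(P').
\]
The induction hypothesis then gives $\cost(L)\le2\,\opt(P)+2\,\opt(P')+2n\le2\,\opt(L)$.
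\end{proof}

\section{About the number of runs}\label{sec:rho}

Since $\Ent\le\log\rho$, Theorem~\ref{thm:main} gives $\cost(L)\le n(\frac32\log\rho+2)$. This is not sharp, because the costly inputs contain many tiny runs, which count towards $\rho$ but hardly towards $\Ent$.

\begin{theorem}\label{thm:rho}
On arrays with $\rho\ge2$ runs, the merge cost is at most $n(\frac32\log\rho-\frac13)$ for the repaired version, and at most $n(\frac32\log\rho+1)$ for the original version. If $\rho\ge4$ is a power of two, both versions cost $n(\frac32\log\rho-\frac13)-\bigO_\rho(1)$ on some arrays of every large length $n$.
\end{theorem}

\begin{proof}[Proof of the last two claims]
Let $T$ be the complete tree of depth $d\ge0$, and use the pattern $\pi_3$. The sequence $Q_T(n-2)\cdot(2)$ has $\rho=2^{d+2}$ runs, and it costs $(\frac32d+\frac53+1)n+\bigO(1)$. This is the announced lower bound.

Next, by selecting the positive terms in $U(L)$, we find $x_1=0$ and $x_2,\ldots,x_{\rho+1}\in\{0,1\}$ such that $U(L)=\frac32n\Ent+x_{\rho+1}n+\sum_{i=1}^\rho(x_i-2x_{i+1})\ell_i$. By concavity of the logarithm,
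\[
U(L)\le n+\tfrac32n\log\sum_{i=1}^\rho2^{2(x_i-2x_{i+1})/3}.
\]
A term of this sum exceeds $1$ only if $(x_i,x_{i+1})=(1,0)$. Since $x_1=0$, each such term can be paired with its own earlier term of type $(0,1)$, and $2^{2/3}+2^{-4/3}<2$. The sum is thus at most $\rho$, and Proposition~\ref{pro:U} concludes.
\end{proof}

In the rest of this section, we consider the repaired version, and we change the potential. Let
\[
g(1)=0,\qquad g(2)=1,\qquad g(k)=\tfrac32\log(k+1)-\tfrac43\quad\text{for }k\ge3,
\]
so that $g(3)=\frac53$, $g(4)\approx2.1496$, $g(5)\approx2.5441$ and $g(6)\approx2.8777$. The function $g$ is increasing, its increments are at most $1$, and $g(k)\le\frac32\log(k+1)-\frac43$ for all $k\ge1$.

Each run in the stack will carry an integer \emph{label} $k\ge1$, and a run of length $a$ with label $k$ has \emph{value} $a\,g(k)$. Merging two runs adds their labels. The \emph{gain} of a sequence of merges is the increase in value minus the merge cost. For one merge, it equals
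\[
G_{k,l}(a,b)=(a+b)\bigl(g(k+l)-1\bigr)-a\,g(k)-b\,g(l).
\]
Once the labels and the order of the merges are fixed, the gain is linear in the lengths. We may therefore bound it by examining generators of a cone, in which zero lengths are allowed.

Inequality~\eqref{eq:logsum}, with $u=k+1$ and $v=l+1$, gives
$a\,g(k)+b\,g(l)+\frac32\Delta(a,b)\le(a+b)\,g(k+l+1)$. It follows that
\begin{align}
g(k)+g(l)+3&\le2\,g(k+l+1),\label{eq:g1}\\
G_{k,l}(a,b)&\ge-e(a,b)-\tfrac32(a+b)\log\frac{k+l+2}{k+l+1}\qquad\text{if }k+l\ge3.\label{eq:g2}
\end{align}

\begin{lemma}\label{lem:G}
Let $a\le b$ and $G=G_{k,l}(a,b)$.
\begin{enumerate}
\item[(i)] If $b\le3a$, then $G\ge-0.47\,(b-2a)^+$.
\item[(ii)] If $b\le\frac53a$ and $k+l\ge5$, then $G\ge0.19\,a$.
\item[(iii)] If $k=1$, and either $l\ge4$ and $b\le\frac73a$, or $l\ge5$ and $b\le\frac83a$, then $G\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, it suffices to check the endpoints of the intervals of ratios $b/a$, and the ratio $2$ in (i). For $k+l\ge5$, inequality~\eqref{eq:g2} gives
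\[
G_{k,l}(1,1)>0.33,\qquad G_{k,l}(3,5)>0.78,\qquad G_{k,l}(1,2)>0.13,\qquad G_{k,l}(1,3)>-0.47 .
\]
For $k+l\le4$, the gain is smallest when $k\le l$, and we have the following values, rounded down.
\[
\begin{array}{c|cccc}
(k,l)&(1,1)&(1,2)&(1,3)&(2,2)\\\hline
G_{k,l}(1,1)&0&0.33&0.63&0.29\\
G_{k,l}(1,2)&0&0&0.11&0.44\\
G_{k,l}(1,3)&0&-0.34&-0.41&0.59
\end{array}
\]
This proves (i) and (ii). For (iii), we compute $G_{1,4}(3,7)>0.39$ and $G_{1,5}(3,8)>0.30$, and~\eqref{eq:g2} gives $G_{1,l}(3,8)>0.14$ for $l\ge6$.
\end{proof}

In particular, whatever the labels,
\begin{equation}\label{eq:011}
\text{merging }(0,\ldots,0,1,1)\text{ as a chain has non-negative gain.}
\end{equation}
This follows from (i) if there is no zero. Otherwise the cost is $3$, and it follows from~\eqref{eq:g1}.

\begin{lemma}\label{lem:chain}
Let $q_1,\ldots,q_m$ be the top runs of a stable stack, with labels $k_1,\ldots,k_m$ of sum $K$.
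\begin{enumerate}
\item[(a)] Let $r\ge q_m$ have label $1$. Merging $q_1,\ldots,q_m,r$ as a chain has non-negative gain. If $m\ge3$, this gain is also at least $0.47\Lambda$, where $\Lambda=r+s_m-2q_m-2q_{m-1}$.
\item[(b)] If $m\ge2$ and $K\ge3$, the cost $C$ of merging $q_1,\ldots,q_m$ as a chain satisfies
\[C+\sum_{i=1}^m q_i\,g(k_i)\le s_m\,g(K-1)+q_m .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers. By Lemma~\ref{lem:stable}, the vector $(q_1,\ldots,q_m)$ is a non-negative combination of the vectors $f_p=(0,\ldots,0,F_1,\ldots,F_p)$, for $1\le p\le m$. The coefficients are the numbers $q_i-q_{i-1}-q_{i-2}$, where $q_0=q_{-1}=0$.

For $p\ge2$, the chain $f_p$ starts as in~\eqref{eq:011}. It then merges $F_i$ with $F_{i+1}-1\in[F_i,\frac53F_i]$, for $3\le i\le p$. By Lemma~\ref{lem:G}, its gain is non-negative whatever the labels, and is at least $0.19F_p$ if $p\ge5$.

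(a) The vector $(q_1,\ldots,q_m,r)$ is a non-negative combination of $(0,\ldots,0,1)$ and of the vectors $(f_p,F_p)$. On $(0,\ldots,0,1)$, the gain is $g(K+1)-1\ge0$, and it exceeds $\Lambda=1$ if $m\ge3$. On $(f_1,1)$, we have $\Lambda=0$, and~\eqref{eq:011} applies.

On $(f_p,F_p)$ with $p\ge2$, the last merge involves $F_p$, with label $1$, and $F_{p+2}-1$, with label at least $p$. Their ratio is $2$ if $p\le3$, is $\frac73$ if $p=4$, and is less than $\frac83$ if $p\ge5$. This merge has non-negative gain by Lemma~\ref{lem:G}. Moreover, $\Lambda=F_{p-2}-1$ is non-positive if $p\le4$, and is at most $0.4F_p$ if $p\ge5$. Since $0.47\times0.4<0.19$, this proves (a).

(b) On $f_1$, we have $C=1$ and $k_m\le K-1$, so the inequality holds. Consider $f_p$ with $p\ge2$. If $k_m\ge2$, decreasing $k_m$ by one lowers the left-hand side by at most $F_p$, and the chain with these new labels has non-negative gain. This proves the inequality. Suppose now that $k_m=1$.
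\begin{itemize}
\item If $p=2$ and $m=2$, the inequality reads $g(K-1)\ge1$, which is true.
\item If $p=2$ and $m\ge3$, then $C=3$ and $k_{m-1}\le K-2$. The inequality follows from $G_{K-2,1}(1,1)\ge0$.
\item If $p\ge3$, the first $m-1$ runs merge, with non-negative gain, into a run of length $F_{p+1}-1$ and label $K-1\ge p-1$. It suffices that $F_{p+1}-1\le F_p\,g(K-1)$. This holds for $p=3$ because $g(2)=1$, and for $p\ge4$ because $g(3)=\frac53$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{pro:labels}
Every stable stack of the repaired version can be labeled so that the labels add up to the number of runs pushed so far, and the total value is at least the merge cost paid so far.
\end{proposition}

\begin{proof}
We proceed by induction. The pushed run $r$ receives the label $1$, and thus the value $0$. We show that the rounds of its iteration have non-negative total gain.

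\emph{Rounds with $t<q_j$.} Here $m=j$. If the join takes place, then $q_{j+1}\le t+q_j$ by Lemma~\ref{lem:round}(b), and $t+q_j<q_{j+2}$ if the latter exists. The next round thus consists of a join with $q_{j+1}$, and we treat the two rounds together. Since $t\le q_j\le q_{j+1}\le t+q_j$, the vector $(t,q_j,q_{j+1})$ is a non-negative combination of $(0,1,1)$, $(1,1,1)$ and $(1,1,2)$. On these three vectors, the gain is non-negative by~\eqref{eq:011} and Lemma~\ref{lem:G}(i).

\emph{The first round, if $r\ge q_1$.} Here $r\ge q_m$. If the join takes place, Lemma~\ref{lem:chain}(a) applies. Otherwise $m\ge2$ and the iteration stops. Let $K$ be the sum of the labels in the block. If $K=2$, the only merge has gain $0$. If $K\ge3$, we give the label $K-1$ to the merged block and the label $2$ to $r$. The value of $r$ becomes $r\ge q_m$, and Lemma~\ref{lem:chain}(b) applies.

\emph{The remaining later rounds.} Here $t\ge q_j$. Lemma~\ref{lem:stable} gives $s_{i-2}<q_i$ for $2\le i\le h$, by induction on $i$. Lemma~\ref{lem:round}(c) then yields $t<3q_j$, and $t<q_j+q_{j+1}$ if $j<h$. Hence the block of a later round has at most two runs. If it has two, then $t<y<2t$, so the join, if any, has non-negative gain.

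The first merge of the round involves $q_j$ and a run whose length lies in $[q_j,t]$. Its gain is therefore at least $-0.47\,(t-2q_j)^+$. If the block of the preceding round has at most two runs, its length is less than $q_j$, so $t<2q_j$ and nothing is lost. Otherwise, the preceding round is the first one and $j-1\ge3$. Then $t-2q_j\le r+s_{j-1}-2q_{j-1}-2q_{j-2}$, and the loss is covered by the gain of the first round, by Lemma~\ref{lem:chain}(a).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rho}]
We claim that $\cost(L)\le n\,(g(\rho-1)+1)$, which is at most $n(\frac32\log\rho-\frac13)$. This is clear if $\rho=2$. Otherwise, apply Proposition~\ref{pro:labels} to the last stable stack. If $h=1$, then $\cost(L)\le n\,g(\rho)\le n\,(g(\rho-1)+1)$. If $h\ge2$, Lemma~\ref{lem:chain}(b) with $m=h$ gives $\cost(L)\le n\,g(\rho-1)+q_h$.
\end{proof}

\section{Conclusion}

At entropy $\Ent$, the worst-case merge cost of \TS is asymptotically $\frac32\Ent+2$ per element, and its worst-case ratio to the optimal merge order is $2$. Both answers are the same for the two versions: the broken invariant of the original algorithm makes its stack taller~\cite{AJNP}, but has no effect on these bounds.

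In terms of $\rho$, our results are not complete. For the original version, we only know that the best constant $c$ in a bound $n(\frac32\log\rho+c)$, for $\rho\ge2$, lies between $-\frac13$ and $1$. We have not determined the exact worst case for every value of $\rho$ either. Finally, our bounds concern the merge cost. The number of comparisons made with galloping merges~\cite{GJKY} is a different question.

\appendix
\section{Proving Proposition~\ref{pro:growth}}\label{app}

The argument is a condensed form of the analysis of the original version in~\cite{AJNP}. Call an index $i$ of a stable stack \emph{obstructed} if $1\le i\le h-2$ and $q_i+q_{i+1}\ge q_{i+2}$. By Lemma~\ref{lem:stable}, the index $1$ is never obstructed. A \emph{system of witnesses} assigns to each obstructed index $i$ a number $w_i$ such that
\begin{enumerate}
\item[(W1)] $q_i\le(1+\alpha)w_i$ and $q_i+w_i\le q_{i+1}$;
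\item[(W2)] $w_i\le q_{i-1}$, and $w_i\le w_{i-1}$ if $i-1$ is also obstructed.
\end{enumerate}

\begin{lemma}\label{lem:A}
In a stable stack that has a system of witnesses, $s_{i-1}\le\alpha q_{i-1}$ if $i-2$ is obstructed, and $s_{i-1}\le\beta q_i$ otherwise, for all $i\le h$.
\end{lemma}

\begin{proof}
We proceed by induction on $i$, the case $i\le2$ being clear. Note that either conclusion implies $s_i\le(1+\alpha)q_i=2\beta q_i$.

Suppose first that $i-2$ is not obstructed, so that $q_{i-2}+q_{i-1}<q_i$. It suffices to show that $s_{i-1}\le\beta(q_{i-2}+q_{i-1})$. If $i-3$ is obstructed, then
\[s_{i-1}\le q_{i-1}+\alpha q_{i-2}\le\beta(q_{i-2}+q_{i-1}),\]
because $q_{i-2}<q_{i-1}$. Otherwise, we have both $s_{i-2}\le\beta q_{i-1}$ and $s_{i-2}\le2\beta q_{i-2}$. Averaging them gives $s_{i-1}\le(1+\beta/2)q_{i-1}+\beta q_{i-2}$, which suffices since $\beta\ge2$.

Suppose now that $i-2$ is obstructed. Let $k\ge1$ be maximal such that $i-2,\ldots,i-1-k$ are all obstructed, and set $w=w_{i-2}$. By (W2), the witnesses of these indices are at least $w$. By (W1), for $1\le d\le k$,
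\[
q_{i-1-d}\le q_{i-1}-dw\qquad\text{and}\qquad q_{i-1-d}\le(\alpha+2-d)\,w .
\]
The second inequality shows that $\alpha+2-d>0$. Eliminating $w$, we obtain
\[(\alpha+2)\,q_{i-1-d}\le(\alpha+2-d)\,q_{i-1},\]
which also holds for $d=0$. Since $i-k-2$ is not obstructed, $s_{i-k-1}\le\beta q_{i-k}$. Therefore $(\alpha+2)\,s_{i-1}\le\psi(k)\,q_{i-1}$, where
\[
\psi(k)=\beta(\alpha+3-k)+\sum_{d=0}^{k-1}(\alpha+2-d).
\]
Since $\psi(k+1)-\psi(k)=\frac{23}6-k$, we have $\psi(k)\le\psi(4)=\frac{559}{18}<\frac{560}{18}=\alpha(\alpha+2)$.
\end{proof}

\begin{lemma}\label{lem:B}
Every stable stack has a system of witnesses.
\end{lemma}

\begin{proof}
We proceed by induction on the number of iterations. Let $(q_1,\ldots,q_h)$ be the previous stable stack. If the new stack has only one run, there is nothing to prove. Otherwise, the last round has no join, and the new stack is $(t,y,q_{m+1},\ldots,q_h)$. Whether a run is at an obstructed index depends only on that run and on those below it. We let the untouched runs keep their witnesses.

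If $m=j$, then $y=q_j$ is untouched, and only (W2) for this run needs to be checked. If it is obstructed, then $j\ge2$ and $t$ contains $q_{j-1}$. Hence $w_j\le q_{j-1}\le t$, and the top run $t$ is not obstructed.

If $m>j$ and $y$ is obstructed, we give it the witness $t$. Lemma~\ref{lem:A}, applied to the previous stack, gives $y\le(1+\alpha)q_m<(1+\alpha)t$. The failure of test \#4 gives $t+y<q_{m+1}$. This is (W1), and (W2) is immediate. Finally, if $m>j$ and $q_{m+1}$ is obstructed, then $w_{m+1}\le q_m<t<y$, so (W2) still holds for that run.
\end{proof}

Proposition~\ref{pro:growth} follows from Lemmas~\ref{lem:A} and~\ref{lem:B}.

\end{document}
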